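\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\hgt}{\operatorname{ht}}
\title{On the EL-Shellability of Involutions in Free Products of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Federico Incitti conjectured that every interval in the Bruhat order on the involutions of a Coxeter group is EL-shellable. In this article, we prove his conjecture for all free products of dihedral and right-angled Coxeter groups, together with a version for twisted involutions. Our labeling comes from a reflection order in which the free factors are pulled infinitely far apart. In addition, we exhibit a Coxeter group for which no reflection order can be used in this way. We do not settle the conjecture for arbitrary Coxeter groups.
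\end{abstract}

\maketitle

\section{Introduction}

In \cite{BW}, Anders Bj\"orner and Michelle Wachs proved that the intervals in the Bruhat order of a Coxeter group $W$ are shellable. Matthew Dyer later found an EL-labeling of these intervals for every reflection order of $W$, see \cite{Dyer}. If $\theta$ is an automorphism of the Coxeter diagram with $\theta^2=\mathrm{id}$, then the Bruhat order restricts to the set $\I(\theta)=\{z\in W\mid\theta(z)=z^{-1}\}$ of \emph{twisted involutions}. Roger Richardson and Tonny Springer studied this poset in connection with Borel orbits on symmetric varieties \cite{RS}.

For the finite Coxeter groups of types $A$, $B$ and $D$, Federico Incitti showed that $\I(\mathrm{id})$ is graded, Eulerian and EL-shellable \cite{IncA,IncB,IncD}. He conjectured the same for the intervals of $\I(\mathrm{id})$ in every Coxeter group, see \cite[Section~4]{Hul2}. Axel Hultman established the first two properties for all $W$ and $\theta$ in \cite{Hul1}, and he proved in \cite{Hul2} that the open intervals are PL spheres. His arguments do not produce a shelling. If $W$ is right-angled, then $\I(\mathrm{id})$ is isomorphic to the Bruhat order on $W$, so that Dyer's theorem applies. We know of no other infinite irreducible Coxeter group for which an EL-labeling of $\I(\mathrm{id})$ has been found. Our first main result provides an infinite family of such groups.

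\begin{theorem}\label{thm:main}
Let $W=W_1*W_2*\cdots*W_p$ be a free product of Coxeter groups of finite rank, and let $\theta$ be a diagram automorphism with $\theta^2=\mathrm{id}$ that permutes the factors. Suppose that every $\theta$-stable factor is either
\begin{enumerate}
\item[(i)] finite dihedral of order at least $6$, or
\item[(ii)] right-angled and fixed pointwise by $\theta$.
\end{enumerate}
Then every closed interval of $\I(\theta)$ is EL-shellable. In particular, Incitti's conjecture holds for all free products of dihedral and right-angled Coxeter groups.
\end{theorem}

The factors that are moved by $\theta$ may be arbitrary. The proof represents a twisted involution by a shortest element of $W$ from which it can be built, which we call a \emph{half}. As long as halves are unique, we use Dyer's labels on them. The difficulty is caused by the factors in (i), because their longest elements have two halves. Hence an interval of $\I(\theta)$ is glued from pieces of several Bruhat intervals, and a covering relation can have two different labels. We construct a reflection order for which these ambiguities can be resolved.

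One might hope that a well-chosen reflection order exists for every Coxeter group. Our second main result shows that this is not so.

\begin{theorem}\label{thm:limit}
Let $W=(\tilde A_2\times\tilde A_2)*A_1$, and fix any reflection order of $W$. Let $\lambda$ be an edge-labeling of $\I(\mathrm{id})$ with values in a totally ordered set that contains the ordered set of reflections. Suppose that $\lambda$ agrees with Dyer's labeling of the halves on every covering relation between two involutions with unique halves. Then $\lambda$ fails to be an EL-labeling on some interval of length three.
\end{theorem}

Theorem~\ref{thm:limit} is not a counterexample to Incitti's conjecture. It says that a proof of the full conjecture needs a labeling of a different kind.

In Section~\ref{sec:prelim} we fix the notation and determine the halves in a free product. In Section~\ref{sec:EL} we construct the reflection order and the labeling, and we prove Theorem~\ref{thm:main}. Section~\ref{sec:limit} contains the proof of Theorem~\ref{thm:limit} and an example.

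\section{Preliminaries}\label{sec:prelim}

Our general reference for Coxeter groups is \cite{BB}.

\subsection{Posets and EL-Shellability}
We write $y\lessdot z$ if $z$ covers $y$ in a graded poset. An \emph{edge-labeling} assigns to each covering relation an element of a totally ordered set. A saturated chain is \emph{rising} if its labels, read from bottom to top, strictly increase. An edge-labeling is an \emph{EL-labeling} if every closed interval has exactly one rising maximal chain, and the label sequence of this chain lexicographically precedes those of all other maximal chains. A finite bounded poset with an EL-labeling is \emph{EL-shellable}. Its order complex is then shellable \cite{Bj}.

\subsection{Bruhat Order and Reflection Orders}\label{sec:orders}
Let $(W,S)$ be a Coxeter system of finite rank with identity $e$, length function $\ell$ and Bruhat order $\leq$. Let $V$ be a real vector space with basis $\{\alpha_s\mid s\in S\}$. We let $W$ act on $V$ by
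\[
s\alpha_r=\alpha_r+k_{sr}\alpha_s ,
\]
where $k_{sr}=2\cos(\pi/m_{sr})$ if the order $m_{sr}$ of $sr$ is finite, and $k_{sr}=k_{rs}\geq2$ is arbitrary otherwise. We identify the reflections of $W$ with the positive roots. The \emph{height} $\hgt(v)$ is the sum of the coordinates of $v\in V$.

A \emph{reflection order} is a total order $\prec$ on the reflections such that, for every dihedral reflection subgroup with canonical generators $q$ and $q'$, the list $q,qq'q,\dots,q'qq',q'$ is increasing or decreasing. The reverse of a reflection order is again one. For every choice of the $k_{sr}$, the roots in this list lie, in this order, in the planar cone spanned by the roots of $q$ and $q'$, see \cite[Section~3]{BD}.

If $a\lessdot b$ in $W$, then a reduced word for $b$ arises from some reduced word for $a$ by inserting one letter $r$. If $x$ is the product of the letters before $r$, then we set $\mu(a,b)=x\alpha_r$. This is the root of the reflection $ba^{-1}$. Distinct covering relations with a common element have distinct labels.

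\begin{theorem}[{\cite[Section~4]{Dyer}}]\label{thm:dyer}
For every reflection order, $\mu$ is an EL-labeling of the Bruhat order on $W$. In particular, if $a_0\lessdot a_1\lessdot\cdots\lessdot a_k$ is rising, then $\mu(a_0,a_1)\prec\mu(a_0,b)$ whenever $a_0\lessdot b\leq a_k$ and $b\neq a_1$.
\end{theorem}

\subsection{Twisted Involutions}
Let $\star$ denote the Demazure product on $W$. This is the associative product in which $s\star a$ is the longer of $a$ and $sa$, for $s\in S$ and $a\in W$. The map
\[
\delta:W\to\I(\theta),\qquad a\mapsto a\star\theta(a)^{-1}
\]
is order-preserving and surjective. A \emph{half} of $z\in\I(\theta)$ is an element of minimal length in $\delta^{-1}(z)$. (Up to inversion and twisting, these are the ``atoms'' of \cite{HMP}.) For $s\in S$, put $s\circ z=sz$ if $sz\theta(s)=z$, and $s\circ z=sz\theta(s)$ otherwise. Then $s\circ(s\circ z)=z$, and $\delta(sa)=s\circ\delta(a)$ whenever $s$ is a left descent of neither $a$ nor $\delta(a)$.

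\begin{theorem}[\cite{RS,Hul1,Hul3}]\label{thm:facts}
The poset $\I(\theta)$ is graded, and the rank of $z$ is the length of its halves. Every closed interval of length two has exactly four elements. If $b$ is any half of $z$, then $y\leq z$ if and only if some half $a$ of $y$ satisfies $a\leq b$.
\end{theorem}

A \emph{lift} of a covering relation $y\lessdot z$ in $\I(\theta)$ is a covering relation $a\lessdot b$ in $W$, where $a$ is a half of $y$ and $b$ is a half of $z$. By Theorem~\ref{thm:facts}, every half of $z$ occurs in a lift.

\subsection{Free Products}
Until the end of Section~\ref{sec:EL}, let $W$ and $\theta$ be as in Theorem~\ref{thm:main}. Every $a\in W$ is uniquely a product of \emph{syllables}, that is, of non-identity elements of the factors such that consecutive ones lie in different factors. The reduced words for $a$ are the concatenations of reduced words for its syllables. We say that $a$ \emph{ends in} the factor containing its last syllable. The identity ends in no factor.

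We call the $\theta$-stable factors of type (i) \emph{special}. For a special factor $D$ of order $2m$, put
\[
n=\begin{cases}\lfloor m/2\rfloor+1,&\text{if $\theta$ fixes the generators of $D$},\\ \lceil m/2\rceil,&\text{if $\theta$ exchanges them.}\end{cases}
\]
In both cases $2\leq n<m$. The following lemma reflects the half-braid moves of \cite{HH}. We include a direct proof.

\begin{lemma}\label{lem:halves}
Let $a=xy$, where $y$ is the last syllable of $a$.
\begin{enumerate}
\item[(i)] If $y$ lies in a special factor $D$ and $\ell(y)\geq n$, then $\delta(a)$ has exactly two halves. They are $xh$ and $xh'$, where $h$ and $h'$ are the two elements of length $n$ in $D$.
\item[(ii)] Otherwise $a$ is the only half of $\delta(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta(a)=x\,\delta(y)\,\theta(x)^{-1}$. Here $\delta(y)$ is one syllable if the factor of $y$ is $\theta$-stable, and it consists of the two syllables $y$ and $\theta(y)^{-1}$ otherwise. Thus $\delta(a)$ determines $x$ and $\delta(y)$, and it remains to find the fibers of $\delta$ on a $\theta$-stable factor.

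In a special factor, $\delta(y)$ is the alternating product that starts with the first letter of $y$. Its length is $\min\{2\ell(y)-1,m\}$ if $\theta$ fixes the generators, and $\min\{2\ell(y),m\}$ if $\theta$ exchanges them. So the elements of length at least $n$ form one fiber, and all other fibers are singletons.

In a right-angled factor, $s$ is a left descent of an element if and only if $s$ occurs in a reduced word for it and the first occurrence commutes with all earlier letters. The element $\delta(y)$ has a reduced word that begins with a reduced word for $y$ and involves no further generators. Hence $y$ and $\delta(y)$ have the same left descents. If $\delta(y)=\delta(y')\neq e$, then $y$ and $y'$ therefore have a common left descent $s$, and $\delta(sy)=s\circ\delta(y)=\delta(sy')$. By induction on the length, $y=y'$.
\end{proof}

We call $z\in\I(\theta)$ \emph{single} or \emph{double} according to its number of halves. Let $a=xy$, where the last syllable $y$ lies in a special factor $D$. Depending on where a letter is inserted, an upper cover of $a$ in $W$ is of one of three kinds:
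\begin{itemize}
\item a \emph{stem cover} $x'y$, where $x\lessdot x'$ and $x'$ does not end in $D$;
\item an \emph{extension} $xy'$, where $y\lessdot y'$ in $D$;
\item a \emph{splitting} $xbrb'$, where $y=bb'$ is reduced, $b\neq e$ and $r\in S\setminus D$.
\end{itemize}
Their labels are $\mu(x,x')$, $x\mu(y,y')$ and $xb\alpha_r$, respectively. If $\ell(y)=n$, then by Lemma~\ref{lem:halves} a stem cover is a half of a double element, a splitting is the half of a single element, and an extension is not a half at all.

\section{EL-Shellability of the Closed Intervals in $\I(\theta)$}\label{sec:EL}

\subsection{The Reflection Order}
We put $k_{sr}=\kappa$ if $s$ and $r$ lie in different factors, and $k_{sr}=2$ for the infinite bonds inside a factor. Let $V_i$ be the span of the simple roots of $W_i$. For $y\in W_i\setminus\{e\}$ with reduced word $s_1\cdots s_l$, define
\[
N(y)=\sum_{j=1}^{l}s_1\cdots s_{j-1}\alpha_{s_j}\in V_i .
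\]
This vector is nonzero, and its coordinates are nonnegative algebraic numbers. We have
\begin{equation}\label{eq:N}
y^{-1}N(y)=-N(y^{-1}),\qquad\text{and}\qquad y\alpha_r=\alpha_r+\kappa N(y)\quad\text{for }r\in S\setminus W_i .
\end{equation}

We regard $\kappa$ and a second parameter $\varepsilon$ as indeterminates, and we extend scalars to $\mathbb R(\varepsilon)(\kappa)$. We order this field so that $\varepsilon$ is a positive infinitesimal and $\kappa$ exceeds every element of $\mathbb R(\varepsilon)$. A bar denotes the limit in $\mathbb R(\varepsilon)$ for $\kappa\to\infty$, when it exists. Note that $\bar\xi<\bar\zeta$ implies $\xi<\zeta$.

Choose real numbers $d_r$, for $r\in S$, that are linearly independent over the real algebraic numbers. Define a linear functional by $f(\alpha_r)=i+\varepsilon d_r$ for $r\in W_i$. Following Dyer's construction in \cite[Section~2]{Dyer}, we order the positive roots by their slopes:
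\[
\beta\prec\beta'\quad\Longleftrightarrow\quad \sigma(\beta)<\sigma(\beta'),\qquad\text{where }\sigma(v)=f(v)/\hgt(v).
\]
By the choice of the $d_r$, distinct positive roots have distinct slopes. On any finite set of roots, $\prec$ agrees with the slope order for suitable real values of $\varepsilon$ and $\kappa\geq2$. Since slopes are monotone along a planar cone, $\prec$ is a reflection order.

The next lemma describes the slopes as they are seen from an element $x$. A vector is \emph{algebraic} if its coordinates are real algebraic numbers.

\begin{lemma}\label{lem:frames}
For every $x\in W$ there are linear functionals $f_x$ and $g_x$ such that $\pi_x=f_x/g_x$ satisfies $\sigma(xv)=A_x+B_x\pi_x(v)$ for constants $A_x$ and $B_x>0$, and the following hold.
\begin{enumerate}
\item[(i)] On $V_i$ we have $\bar g_x=0$ if $x$ ends in $W_i$, and $\bar g_x=\hgt$ otherwise.
\item[(ii)] On $V_i$ we have $\bar f_x=c_i\hgt+\varepsilon\varphi_i$, where $c_i\in\mathbb R$ and $\varphi_i$ is a real functional that vanishes on no nonzero algebraic vector of height $0$ in $V_i$. Both depend on $x$.
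\item[(iii)] If $x$ ends in $W_i$, then $c_i=0$. The numbers $c_i$ belonging to the factors in which $x$ does not end are pairwise distinct.
\item[(iv)] If $y\neq e$ lies in a factor in which $x$ does not end, then
\[
\pi_x(yv)=\pi_x\bigl(N(y)\bigr)+\frac{\pi_{xy}(v)}{\kappa\, g_x\bigl(N(y)\bigr)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of syllables, starting with $f_e=f$ and $g_e=\hgt$. Suppose that $x$ does not end in $W_k$, and let $y\in W_k\setminus\{e\}$. Write $N=N(y)$ and $\eta=\pi_x(N)$, so that $\bar\eta=c_k+\varepsilon\varphi_k(N)/\hgt(N)$. Define
\[
f_{xy}(v)=(f_x-\eta g_x)(yv),\qquad g_{xy}(v)=\frac{g_x(yv)}{\kappa\,g_x(N)} .
\]
This gives (iv), and hence the formula for $\sigma(xyv)$. Property (i) follows from \eqref{eq:N}.

Since $f_x-\eta g_x$ vanishes on $N$, equation \eqref{eq:N} shows that $f_{xy}=f_x-\eta g_x$ on $V_i$ for $i\neq k$. If $x$ ends in $W_i$, then $c_i=0$ and $\varphi_i$ are unchanged. For the other $i\neq k$, the number $c_i$ becomes $c_i-c_k\neq0$, and $\varphi_i$ changes by a multiple of $\hgt$. On $V_k$ we obtain
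\[
\bar f_{xy}(v)=\varepsilon\,\varphi_k\Bigl(yv-\frac{\hgt(yv)}{\hgt(N)}N\Bigr).
\]
For algebraic $v$ this vanishes only if $v$ is a multiple of $y^{-1}N=-N(y^{-1})$, and that vector has nonzero height. This proves (ii) and (iii).
\end{proof}

In particular, if $x$ does not end in $W_i$, then $\bar\pi_x$ takes distinct values on non-proportional nonnegative algebraic vectors in $V_i$, and these values are infinitesimally close to $c_i$.

Now let $D=\langle s,t\rangle$ be a special factor, and let $\alpha_s=\gamma_1,\gamma_2,\dots,\gamma_m=\alpha_t$ be its positive roots in their planar order. For $x$ not ending in $D$, consider the set of positive roots
\[
R_x=\{x\gamma_i\mid 1\leq i\leq m\}\cup\{xb\alpha_r\mid b\in D\setminus\{e\},\ r\in S\setminus D\}.
\]
These are the labels of extensions and splittings. We say that $x\gamma_i$ has \emph{position} $i$. The position of $xb\alpha_r$ is $(\ell(b)+1)/2$ if $b$ starts with $s$, and it is $m+1-(\ell(b)+1)/2$ if $b$ starts with $t$. Since the $\gamma_i$ are equally spaced unit vectors, this number records the direction of $N(b)$.

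\begin{lemma}\label{lem:order}
Let $D$ be special, and suppose that $x$ does not end in $D$.
\begin{enumerate}
\item[(i)] Roots in $R_x$ with different positions are ordered by their positions, either always increasingly or always decreasingly.
\item[(ii)] Let $x\lessdot x'$, where $x'$ does not end in $D$. Then $\mu(x,x')$ either precedes every root in $R_x\cup R_{x'}$, or follows every root in $R_x\cup R_{x'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:N} we have $\bar\pi_x(b\alpha_r)=\bar\pi_x(N(b))$. The function $\bar\pi_x$ is strictly monotone along the rays of the cone spanned by $\alpha_s$ and $\alpha_t$.

(ii) Let $\beta=\mu(x,x')$. Let $x_1,\dots,x_q$ be the syllables of $x$, and put $u_l=x_1\cdots x_l$. Let $\rho\in R_x$. The limit $\bar\pi_x(x^{-1}\rho)$ exists, and it is infinitesimally close to the constant $c_i$ of the factor $D$. Lemma~\ref{lem:frames}(iv) and downward induction give
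\[
\bar\pi_{u_l}(u_l^{-1}\rho)=\bar\pi_{u_l}\bigl(N(x_{l+1})\bigr)\qquad\text{for }0\leq l<q .
\]
The element $x'$ arises from $x$ by inserting a letter $r$. We distinguish three cases.

(1) The letter $r$ lengthens a syllable $x_{l+1}$ of its own factor. Then $u_l^{-1}\beta$ is a positive root of that factor, and $x_{l+1}^{-1}$ keeps it positive. By \eqref{eq:N}, it is not proportional to $N(x_{l+1})$.

(2) The letter $r$ cuts a syllable $x_{l+1}=bb'$ of another factor, with $b,b'\neq e$. Then $\bar\pi_{u_l}(u_l^{-1}\beta)=\bar\pi_{u_l}(N(b))$. We have $N(x_{l+1})=N(b)+bN(b')$. Both summands are nonnegative, and $b^{-1}$ makes the first one nonpositive while keeping the second one nonnegative. So $N(b)$ is not proportional to $N(x_{l+1})$.

(3) The letter $r$ forms a new syllable directly after $u_l$, where $0\leq l\leq q$. Then $u_l^{-1}\beta=\alpha_r$, and $u_l$ does not end in the factor of $r$. This factor differs from that of $x_{l+1}$ if $l<q$, and from $D$ if $l=q$. So the corresponding constants $c_i$ differ.

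In each case, the comparison of $\bar\pi_{u_l}(u_l^{-1}\beta)$ with $\bar\pi_{u_l}(u_l^{-1}\rho)$ is strict and independent of $\rho$. This proves the claim for $R_x$.

The functional $\psi=f-\sigma(\beta)\hgt$ is negative on the roots that precede $\beta$, and positive on those that follow $\beta$. Since $x'v-xv$ is a multiple of $\beta$, we have $\psi(x'v)=\psi(xv)$ for all $v$. Hence $R_{x'}$ lies on the same side of $\beta$ as $R_x$.
\end{proof}

Accordingly, we call a stem cover \emph{early} if its label precedes $R_x$, and \emph{late} otherwise. From now on we only use that $\prec$ is a reflection order satisfying Lemma~\ref{lem:order}. The reverse of $\prec$ has the same properties.

\subsection{The Labeling}
Let $u\lessdot v$ in $\I(\theta)$. If both elements are single, then there is exactly one lift. If $u$ is double and $v$ is single, then the half of $v$ is a splitting $xbrb'$, whose syllables determine $bb'$. So again there is exactly one lift. If both elements are double, then the two lifts are stem covers $xh\lessdot x'h$ and $xh'\lessdot x'h'$, and they have the same label. In these three cases, let $\lambda(u,v)$ be the label of a lift.

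Suppose that $u$ is single and $v$ is double, with halves $xh$ and $xh'$. If we delete a letter of $x$ from such a half and the word stays reduced, then its last syllable still has length at least $n$. Therefore the half of $u$ is $xy$, where $y\in D$ has length $n-1$. Say that $y$ starts with $s$. The two lifts are obtained by lengthening $y$ on the right or on the left, and their labels are
\[
\text{the \emph{inner label} }x\gamma_n\qquad\text{and}\qquad\text{the \emph{outer label} }x\gamma_m=x\alpha_t ,
\]
respectively. If $y$ starts with $t$, then these labels are $x\gamma_{m+1-n}$ and $x\gamma_1=x\alpha_s$. We define $\lambda(u,v)$ to be the outer label.

Consecutive labels in a chain are distinct. If the middle element is single, then both are labels of covering relations at its half. If it is double, then the upper label belongs to a stem cover or a splitting of one of its halves. The lower label either belongs to a lower cover of both halves, or it is of the form $x\gamma_i$.

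\subsection{Properties of the Labeling}

\begin{lemma}\label{lem:gap}
Let $xy$ have a last syllable $y$ of length $n-1$ in a special factor. Then no upper cover of $xy$ in $W$ has its label strictly between the inner and the outer label.
\end{lemma}

\begin{proof}
Say that $y$ starts with $s$. The inner and the outer label belong to the two extensions of $xy$, and they have positions $n$ and $m$. The labels of splittings have positions at most $n/2<n$, and each stem cover is early or late. Now apply Lemma~\ref{lem:order}.
\end{proof}

\begin{lemma}\label{lem:lift}
If $z_0\lessdot z_1\lessdot\cdots\lessdot z_k$ is rising for $\lambda$, then there are halves $a_i$ of $z_i$ such that $a_0\lessdot a_1\lessdot\cdots\lessdot a_k$ is rising for $\mu$.
\end{lemma}

\begin{proof}
There is no choice at the single elements. Consider a maximal run $z_i,\dots,z_j$ of double elements. Their halves are $x_lh$ and $x_lh'$, where $x_i\lessdot\cdots\lessdot x_j$ and the special factor is the same throughout. We use the same last syllable along the whole run. If $j<k$, then we take the one that occurs in the lift of $z_j\lessdot z_{j+1}$. If $j=k$ and $i>0$, then we take the one that gives the outer label to $z_{i-1}\lessdot z_i$. If the run is the entire chain, then we take either.

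The resulting chain has the same labels as the given one, except that an outer label may have become an inner label at the beginning of a run with $0<i$ and $j<k$. In this situation, say that the last syllable of $a_{i-1}$ starts with $s$. Then the chosen syllable $h$ also starts with $s$, and $x_i\gamma_m$ has been replaced by $x_i\gamma_n$.

Suppose that $i<j$. The first stem cover in the run has a label following $x_i\gamma_m$, so it is late. By Lemma~\ref{lem:order}(ii) and induction, all stem covers in the run are late, and the last of their labels follows all of $R_{x_j}$. But the next label belongs to a splitting, so it lies in $R_{x_j}$. This is a contradiction.

Hence $i=j$, and the next label $\nu$ belongs to a splitting of $x_ih$. Its position is at most $(n+1)/2<n$. Since $x_i\gamma_m\prec\nu$, Lemma~\ref{lem:order}(i) gives $x_i\gamma_m\prec x_i\gamma_n\prec\nu$. The neighboring labels have not been changed, so the chain is still rising.
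\end{proof}

The following lemma compares the two halves of a double element.

\begin{lemma}\label{lem:nested}
Let $h,h'$ be the elements of length $n$ in a special factor $D$, and let $h,h'\leq a$. Fix a reduced word for $a$. For $y\in\{h,h'\}$, let $p(y)$ be the last place in this word at which a reduced subword for $y$ begins. Suppose that $p(h)<p(h')$, and that $h=sh_2$ starts with $s$. Let $x$ not end in $D$.
\begin{enumerate}
\item[(i)] If $xh\leq a$, then $xsh'\leq a$, and in particular $xh'\leq a$.
\item[(ii)] If $r\in S\setminus D$ and $xsrh_2\leq a$, then $xsrh'\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a reduced subword for $xh$, the first letter of $h$ is at a place at most $p(h)$. So we can continue after this letter with a subword for $h'$.

(ii) Choose a reduced subword for $xsrh_2$, and let $q$ be the place of the displayed letter $r$. It suffices to show that $q<p(h')$, so suppose that $q>p(h')$. Write $h'=th'_2$, and choose a subword for $h'$ that begins at $p(h')$. Its second letter is $s$. If this letter is before $q$, then it begins a subword for $sh_2=h$, which contradicts $p(h)<p(h')$. Otherwise, both alternating words $h_2$ and $h'_2$ of length $n-1$ occur after $q$. Take the first letter of the one that begins earlier, and put it in front of the other one. This gives a subword for $h$ or $h'$ that begins after $q$, which is again a contradiction.
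\end{proof}

Note that $p(h)\neq p(h')$, since $h$ and $h'$ start with different letters. Thus Lemma~\ref{lem:nested} always applies, possibly with the roles of $h$ and $h'$ exchanged.

\subsection{Proof of Theorem~\ref{thm:main}}
We prove the following more precise statement.

\begin{theorem}\label{thm:EL}
The map $\lambda$ is an EL-labeling of every closed interval of $\I(\theta)$.
\end{theorem}

The main step is to show that a rising chain starts with the least available label.

\begin{proposition}\label{prop:first}
Let $u=z_0\lessdot z_1\lessdot\cdots\lessdot z_k=w$ be rising. If $u\lessdot v\leq w$ and $v\neq z_1$, then $\lambda(u,z_1)\prec\lambda(u,v)$.
\end{proposition}

\begin{proof}
We use induction on $k$. There is nothing to prove for $k=1$, so let $k\geq2$. Write $\lambda_i=\lambda(z_{i-1},z_i)$. Choose $a_0\lessdot\cdots\lessdot a_k=a$ as in Lemma~\ref{lem:lift}. By Theorem~\ref{thm:dyer},
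\begin{equation}\label{eq:min}
\mu(a_0,a_1)\prec\mu(a_0,c)\qquad\text{whenever }a_0\lessdot c\leq a\text{ and }c\neq a_1 .
\end{equation}
By Theorem~\ref{thm:facts}, some half $b$ of $v$ satisfies $b\leq a$, and $b$ covers a half of $u$.

Suppose that $u$ is single. Then \eqref{eq:min} gives $\mu(a_0,a_1)\prec\mu(a_0,b)$. At most one upper cover of $u$ is double. By Lemma~\ref{lem:gap}, replacing its inner label by its outer label does not affect this inequality, and the claim follows.

Now let $u$ be double, so that $\lambda_1=\mu(a_0,a_1)$. We name the generators of the special factor so that $a_0=xh$ and $h=sh_2$ starts with $s$. If $b$ covers $xh$, then we are done by \eqref{eq:min}. So assume that $b$ covers $xh'$. Then $xh,xh'\leq a$. By Lemma~\ref{lem:nested}(i), one of the extensions $xsh'$ and $xth$ of $a_0$ lies below $a$. Since $a_1$ is not an extension, \eqref{eq:min} yields
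\begin{equation}\label{eq:flip}
\lambda_1\prec x\gamma_{n+1}\qquad\text{or}\qquad\lambda_1\prec x\gamma_m .
\end{equation}
Hence, if $a_1$ is a stem cover, then it is early. If $a_1$ is a splitting, then $\lambda_1$ has position at most $(n+1)/2$, and \eqref{eq:flip} shows that $R_x$ is ordered by increasing position.

If $b$ is a splitting of $xh'$, then its label lies in $R_x$ and has position at least $m+1-(n+1)/2>(n+1)/2$. So it follows $\lambda_1$ in both cases. We may therefore assume that $b=x'h'$ is a stem cover. If $p(h')<p(h)$, then $x'h\leq a$ by Lemma~\ref{lem:nested}(i), and we are done by \eqref{eq:min}. Thus we may also assume that $p(h)<p(h')$. We distinguish two cases: (1) $a_1$ is a stem cover, and (2) $a_1$ is a splitting.

(1) Write $a_1=x''h$. Lemma~\ref{lem:nested}(i) gives $x''h'\leq a$. We claim that every upper cover of $x''h'$ below $a$ has a label following $\lambda_1$. For an extension this holds by Lemma~\ref{lem:order}(ii), because $a_1$ is early. Any other such cover is a half of an upper cover of $z_1$ in $[z_1,w]$. By induction its label is at least $\lambda_2$, and $\lambda_1\prec\lambda_2$.

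It follows that $xh'\lessdot x''h'$, continued by the rising chain of $[x''h',a]$, is a rising chain in $W$. Theorem~\ref{thm:dyer} gives $\lambda_1\prec\mu(xh',b)=\lambda(u,v)$.

(2) Recall that $R_x$ is now ordered by increasing position. We first show that $x\gamma_1\prec\lambda_1$. Suppose not. Then $\lambda_1\prec x\gamma_1=x\alpha_s$, so $\lambda_1$ has position $1$. This means that $a_1=xsrh_2$ and $\lambda_1=xs\alpha_r$ for some $r\in S\setminus D$.

The last syllable $h_2$ of $a_1$ has length $n-1$ and starts with $t$. So the outer label at $a_1$ is $\omega=xsr\alpha_s$, and the inner label is $\iota=\mu(a_1,xsrh')$. Since $\kappa\,s\alpha_r=\alpha_s+sr\alpha_s$, the root $\lambda_1$ lies between $x\alpha_s$ and $\omega$. Hence $\omega\prec\lambda_1$. By Lemma~\ref{lem:nested}(ii) we have $xsrh'\leq a$. Applying Theorem~\ref{thm:dyer} to $a_1\lessdot\cdots\lessdot a_k$, we obtain
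\[
\omega\prec\lambda_1\prec\mu(a_1,a_2)\preceq\iota .
\]
Lemma~\ref{lem:gap} forces $a_2=xsrh'$. But then $\lambda_2=\omega\prec\lambda_1$ by the definition of $\lambda$, which is a contradiction. Thus $x\gamma_1\prec\lambda_1$.

By Lemma~\ref{lem:nested}(i) we have $xsh'\leq a$. We claim that every upper cover of $xsh'$ below $a$ has a label following $x\gamma_1$. A stem cover $x''sh'\leq a$ yields the cover $x''h\leq a$ of $a_0$ with the same label. A splitting of the form $xsrh'\leq a$ yields the cover $xsrh_2\leq a$ of $a_0$ with the same label. By \eqref{eq:min}, these labels are at least $\lambda_1$. The labels of all other splittings and of all extensions have positions greater than $1$. This proves the claim.

Since $\mu(xh',xsh')=x\gamma_1$, the rising chain of $[xh',a]$ starts with the label $x\gamma_1$. By Theorem~\ref{thm:dyer} we have $x\gamma_1\prec\mu(xh',b)$. So the stem cover $b$ is late, and its label follows $\lambda_1\in R_x$.
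\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
By Proposition~\ref{prop:first}, every step of a rising maximal chain in $[u,w]$ has a strictly smaller label than all other available steps. Hence there is at most one such chain, and it is lexicographically first.

It remains to show that a lexicographically least maximal chain is rising. Suppose that it contains $y\lessdot z\lessdot z'$ with $\lambda(y,z)\succ\lambda(z,z')$. By Theorem~\ref{thm:facts}, there is a second element $v$ strictly between $y$ and $z'$. The definition of $\lambda$ does not involve the order on the roots, so Proposition~\ref{prop:first} also holds for the reverse of $\prec$. It gives $\lambda(y,v)\prec\lambda(y,z)$. Replacing $z$ by $v$ produces a lexicographically smaller chain, which is a contradiction. Since consecutive labels are distinct, the chain is rising.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
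The first claim is immediate from Theorem~\ref{thm:EL}. For the second, take $\theta=\mathrm{id}$, and note that a dihedral group which is infinite or of order $4$ is right-angled.
\end{proof}

\section{An Obstruction for Reflection Orders}\label{sec:limit}

The groups in Theorem~\ref{thm:main} have no two commuting special factors. We now show that two commuting finite bonds restrict the reflection order, and that several such restrictions can be incompatible.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $s_1\prec s_2\prec s_3$ and $s'_1\prec s'_2\prec s'_3$ be the generators of the two copies of $\tilde A_2$, and let $r$ generate $A_1$. By symmetry we may assume that $s_2\prec s'_2$. Put $D=\langle s_1,s_2\rangle$ and $D'=\langle s'_2,s'_3\rangle$, and let $c$ and $c'$ be their longest elements. Both generators of $D$ precede both generators of $D'$.

Let $u=cc'$ and $w=\delta(cc'r)$. For $b\in D\times D'$, the involution $\delta(br)=brb^{-1}$ has the unique half $br$. The halves of $u$ are the four products $hh'$, where $h\in D$ and $h'\in D'$ have length two. By Theorem~\ref{thm:facts}, the interval $[u,w]$ consists of $u$ and the nine elements $\delta(yy'r)$, where $y\in D$ and $y'\in D'$ have length at least two. It is the face lattice of a square with vertices $\delta(hh'r)$.

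The edges of this square alternate between two kinds. At an edge $\delta(ch'r)$ of the first kind, the covering relations from its vertices are labeled by generators of $D$. At an edge $\delta(hc'r)$ of the second kind, they are labeled by generators of $D'$.

Suppose that $\lambda$ is an EL-labeling of $[u,w]$. Direct each edge $z$ away from the vertex $v$ for which $u\lessdot v\lessdot z$ is rising. The label $\lambda(u,v)$ strictly increases along directed edges. Indeed, the rising chain of $[u,z]$ is lexicographically first, and if the two first labels were equal, then the other chain would be rising too. Hence the orientation is acyclic.

If $v$ is a source, then $u\lessdot v$, continued by the rising chain of $[v,w]$, is rising. So there is exactly one source, and therefore exactly one sink. Each of the other two vertices has one incoming and one outgoing edge. Their incoming edges are adjacent in the square, whether the source and the sink are opposite or adjacent. Thus one of these vertices, say $v$, has an incoming edge $z$ of the second kind and an outgoing edge $z'$ of the first kind. Then
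\[
\lambda(v,z)\preceq\lambda(u,v)\prec\lambda(v,z').
\]
So a generator of $D'$ precedes a generator of $D$, which is a contradiction.
\end{proof}

We close with an example which shows that the choice of the outer label in Section~\ref{sec:EL} matters.

\begin{example}
Let $W=\langle r\rangle*\langle s,t\rangle$ with $m_{st}=3$, let $\theta=\mathrm{id}$, and choose the order of Section~\ref{sec:EL} so that $\alpha_r\prec\alpha_s\prec\alpha_t$. Then
\[
\alpha_r\prec sr\alpha_s\prec s\alpha_r\prec sr(\alpha_s+\alpha_t)\prec\alpha_s .
\]
Consider the interval from $\delta(st)=sts$ to $\delta(srst)=\delta(srts)$. The chain through $\delta(rst)$ has the labels $(\alpha_r,\alpha_s)$, and it is rising. The chain through $\delta(srt)$ has the labels $(s\alpha_r,sr\alpha_s)$, and it is not rising. Its second covering relation has the inner label $sr(\alpha_s+\alpha_t)$. If we had used this label, then both chains would be rising.
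\end{example}

\end{document}
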